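\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{itemsep=3pt,topsep=5pt,label=(\roman*)}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\bl}{\bar\lambda}
\allowdisplaybreaks[1]
\title{Persuasion and Verification with Arbitrary Preferences:\\A Sharp Cost Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
A sender pays for public information about a binary state, and receivers with private decision thresholds may pay to verify it. Lukyanov and Safaryan determine the effect of cheaper verification for a common threshold and for a one-parameter family of threshold distributions. We treat every threshold distribution. If full disclosure costs at least $3/2$ times the sender's stake, cheaper verification always makes the optimal experiment weakly less informative in the Blackwell order. The constant $3/2$ cannot be lowered. Whatever the thresholds, the sender never gains from cheaper verification when public information is free. For every nonuniform symmetric unimodal distribution, a single cost cutoff separates its losses from its gains. We then allow general smooth inspection and information costs, and any degree of sharing. When public information is expensive, disclosure falls or rises with the probability that an indifferent receiver remains uninformed.
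\end{abstract}

\clearpage
\section{Introduction}\label{sec:intro}
A seller who commissions a public test knows that some buyers will also examine the product themselves. If these private examinations become cheaper, the seller may order a better test, so that a pass survives scrutiny. It may also order a worse one and let buyers do the work. An outside observer rarely knows how demanding the buyers are. Can the seller's response be predicted without this knowledge?

\citet{LS2026} study the response in a binary-state model with a quadratic cost of public information and uniformly distributed inspection costs. They solve two cases. When all receivers have threshold $1/2$, cheaper verification expands disclosure if the information cost parameter $\kappa$ is below $2$ and contracts it if $\kappa$ is above $2$. When thresholds follow a particular cubic family, the response can be expansion, contraction, and expansion again as $\kappa$ rises. They conclude that the first case supplies no general cost boundary, and they leave other preference and cost distributions open.

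Our main result is that a general boundary exists, although it has to depend on the prior. As in their paper, let the good state have probability $\pi<1/2$, and let acceptance by the whole audience be worth one to the sender. Full disclosure then costs $\kappa\pi(1-\pi)$. If this cost is at least $3/2$, every fall in verification costs weakly reduces disclosure in the Blackwell order. The threshold distribution may be asymmetric, multimodal, discrete, or singular, and the comparison holds between all optimal experiments. For any constant smaller than $3/2$, the statement is false.

We next turn to the sender's payoff. For every threshold distribution, acceptance under cheaper verification can be reproduced under dearer verification by giving the audience additional public information. Hence the sender can gain only when such information is costly. Conversely, whenever verification raises acceptance at the prior, there is an interval of information costs on which the sender gains and spends strictly less on disclosure.

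More can be said when the threshold distribution is symmetric and unimodal, a class containing both of the solved cases. Apart from the uniform distribution, under which verification does not affect acceptance, each member of the class has a single cost cutoff below which the sender loses and above which it gains. The boundary $\kappa=2$ remains sufficient for contraction as long as favorable news takes the posterior to at least $1/2$. We also give a shape condition on the density that produces the three-stage response.

Finally, we drop uniform inspection costs and quadratic information costs, and let receivers share their findings. At high information costs, one number orders disclosure across verification technologies: the probability that a receiver who is indifferent at the prior never learns the state.

Section~\ref{sec:model} sets out the model. Section~\ref{sec:arbitrary} treats arbitrary thresholds, Section~\ref{sec:unimodal} symmetric unimodal thresholds, and Section~\ref{sec:general} general costs and sharing. Section~\ref{sec:discussion} states what remains open. All propositions are proved in the appendix.

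\subsection{Related literature}
We use the concavification method of \citet{KG2011} and \citet{GK2014}. The model, the acceptance formula \eqref{eq:s}, and the sharing game are due to \citet{LS2026}, henceforth LS. Our results extend their Propositions~1 and~2. LS also show that parts of their common-threshold solution survive a small dispersion of thresholds. An earlier working paper, \citet{LSwp}, reports that cheaper fact-checking coarsens the public signal in a formulation with a truthfulness constraint on the sender's claims.

\citet{CS2026} characterize the changes in a sender's interim payoff that favor more informative signals, using comparisons between a payoff and its chords. \citet{Yoder2022} and \citet{Whitmeyer2022} study changes that add a convex function to the payoff. Our Lemma~\ref{lem:chord} is an elementary chord comparison in this tradition. The payoff change caused by verification is in general neither convex nor concave. The new step is to show that it lies above the one chord selected by the sender's optimal experiment, for every threshold distribution.

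In \citet{MM2023}, a sender with free information can supply whatever the receiver would have learned, and cheaper learning weakly hurts it. Proposition~\ref{prop:payoff} uses the same idea of replication. Here, however, one public experiment has to stand in for the different checks made by a heterogeneous audience, and an example shows that this is not always possible with nonuniform costs. \citet{Yang2024} studies persuasion with costly state verification. \citet{GM2026} study a recommender whose consumers differ in verification costs, and relate its response to an elasticity of the cost distribution. Their recommender does not pay for information, and their consumers have the same preferences over products. The convex--concave payoff used in Proposition~\ref{prop:smooth} is familiar from \citet{KMZ2022}.

\section{Model and information comparisons}\label{sec:model}
The state $\theta\in\{0,1\}$ equals one with probability $\pi\in(0,1/2)$. The sender commits to a public experiment, identified with a law $\Pi$ of posteriors $\mu\in[0,1]$ with mean $\pi$. It receives the fraction of receivers who accept and pays $\kappa\Var_\Pi(\mu)$, where $\kappa\geq0$.

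Each receiver privately knows a threshold $t\in(0,1)$ and an inspection cost $c$. These are independent of each other, of the state, and across receivers. Thresholds have an arbitrary distribution function $F$. Costs are uniform on $[0,1/r]$ with $r\in(0,2]$, and $r=0$ means that nobody can inspect. After seeing $\mu$, a receiver may pay $c$ to learn $\theta$. Wrong acceptance costs the receiver $2t$ and wrong rejection costs $2(1-t)$. An uninformed receiver accepts if $\mu\geq t$.

\subsection{Acceptance}
Learning the state is worth $q(t,\mu)=2\min\{(1-t)\mu,\,t(1-\mu)\}\leq1/2$, so type $t$ inspects with probability $rq(t,\mu)$. Expected acceptance is therefore
\begin{equation}\label{eq:s}
s_r=F+rH,\qquad H=\int H_t\dd F(t),\qquad
H_t(\mu)=\begin{cases}2(1-t)\mu^2,&\mu<t,\\-2t(1-\mu)^2,&\mu\geq t.\end{cases}
\end{equation}
Put $z(\mu)=\mu(1-\mu)$, $w_r=1-2rz\geq0$, and $Q(\mu)=\int q(t,\mu)\dd F(t)$. The function $H_t$ has slope $2q(t,\mu)$ and a jump of $-2z(t)$ at $t$. Thus, as measures,
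\begin{equation}\label{eq:ds}
\mathrm dH=2Q\dd\mu-2z\dd F,\qquad \mathrm ds_r=w_r\dd F+2rQ\dd\mu.
\end{equation}
In particular, $s_r$ is nondecreasing and right-continuous, so an optimal experiment exists. The sender maximizes the expectation of $v_r(\mu)=s_r(\mu)-\kappa\mu^2$, and its value is
\[
V(r,\kappa)=\max_\Pi\{\E_\Pi s_r-\kappa\Var_\Pi(\mu)\}.
\]
As a maximum of affine functions, $V$ is convex.

\subsection{Comparing experiments}
We write $\Pi\succeq\Pi'$ if $\Pi$ is weakly more informative in the Blackwell order, that is, a mean-preserving spread of $\Pi'$. The experiment with support $\{a,b\}$ is $\Pi[a,b]$. \emph{Pooling} is the point mass at $\pi$, and every other experiment is \emph{informative}.

Given $r_1<r_2$, we say that \emph{disclosure contracts} if $\Pi_1\succeq\Pi_2$ for every $\Pi_1$ optimal at $r_1$ and every $\Pi_2$ optimal at $r_2$. It \emph{expands} if $\Pi_2\succeq\Pi_1$ for all such pairs. Both notions allow equality.

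\section{Arbitrary decision thresholds}\label{sec:arbitrary}
\subsection{A cost boundary for every audience}
Let $\bar\kappa(\pi)$ be the supremum of the costs $\kappa$ at which disclosure fails to contract for some $F$ and some $r_1<r_2$. It is not evident that this number is finite. However large $\kappa$ is, an atom of thresholds just above the prior makes disclosure worthwhile.

\begin{proposition}\label{prop:boundary}
\leavevmode
\begin{enumerate}
\item Suppose that $\kappa\geq\max\{6,\,3/(2\pi)\}$, which holds in particular if
\begin{equation}\label{eq:boundary}
\kappa\pi(1-\pi)\geq\frac32.
\end{equation}
Then disclosure contracts for every $F$ and all $0\leq r_1<r_2\leq2$.
\item Suppose that $\kappa_0>1$ and
\begin{equation}\label{eq:lower}
\kappa_0\pi(2-\pi)+2/\sqrt{\kappa_0}<3.
\end{equation}
Then there are $\kappa>\kappa_0$, a finitely supported $F$, and $0<r_1<r_2$ for which the optimal experiments are unique and disclosure strictly expands.
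\end{enumerate}
Consequently $\pi\bar\kappa(\pi)\to3/2$ as $\pi\to0$, and the constant in \eqref{eq:boundary} is the best possible.
\end{proposition}

For example, $\bar\kappa(1/4)$ lies between $4.7$ and $6$, and $\bar\kappa(1/100)$ lies between $142$ and $150$.

The argument uses the fact that the sender's choice restricts the audience. Suppose the sender pays to split the prior into posteriors $a$ and $b$. Acceptance must then lie far below its chord on $[a,b]$, because the gain from the split has to cover a large information cost. By \eqref{eq:ds}, cheaper verification has two effects on acceptance. It lowers the weight $w_r$ on the receivers who are won over as the posterior crosses their thresholds, and this erodes the gain from the split. It also adds discoveries, which can favor the split, but their curvature is bounded independently of $F$. When $\kappa$ is large, the first effect dominates. The proof turns this comparison into one linear inequality that holds for each threshold separately.

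Part (ii) perturbs the distribution $F(\mu)=\min\{\kappa_0\mu^2,1\}$. Without verification, this audience leaves the sender indifferent among all experiments supported on $[0,\kappa_0^{-1/2}]$. Under \eqref{eq:lower}, a little verification breaks the tie in favor of a conclusive rejection signal.

There is no corresponding guarantee of expansion at low costs, even at $\kappa=0$. Let thresholds $1/8$ and $1/4$ be equally likely and let $\pi<1/8$. The sender pairs the posterior zero with a maximizer of $s_r(\mu)/\mu$. For $r\leq1/2$ the maximum is attained at one of the two thresholds, where the ratio equals $4-43r/64$ and $4-54r/64$, respectively. After a little mass is moved to the higher threshold, raising $r$ from $0$ to $1/2$ changes the optimum from $\Pi[0,1/4]$ to $\Pi[0,1/8]$.

\subsection{When the sender can gain}
The next result identifies the cost of public information as the only source of a gain from cheaper verification. A \emph{mean-preserving kernel} assigns to each $\mu$ a law on $[0,1]$ with mean $\mu$.

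\begin{proposition}\label{prop:payoff}
Let $0\leq r_1<r_2\leq2$.
\begin{enumerate}
\item There is a mean-preserving kernel $N$, depending only on $r_1$ and $r_2$, such that for every $F$,
\[
s_{r_2}(\mu)=\int s_{r_1}(x)\,N(\mu,\mathrm dx).
\]
Hence $V(r_2,0)\leq V(r_1,0)$ for every $F$.
\item For every $F$ with $H(\pi)>0$, there is a nonempty open interval of costs $\kappa$ on which $V(r_2,\kappa)>V(r_1,\kappa)$ and every experiment optimal at $r_2$ has strictly smaller variance than every experiment optimal at $r_1$.
\end{enumerate}
\end{proposition}

Part (ii) shows that a gain accompanied by lower spending on disclosure, which LS find in their two cases, needs no parametric structure. It is enough that verification raises acceptance at the prior.

Part (i) does rely on the distribution of inspection costs. Suppose instead that all receivers have the same cost $c\in\{1/4,1/5\}$ and break ties in the sender's favor. Let $t=1/10$ with probability $1/8$ and $t=1/2$ otherwise. The first type never inspects, and the second inspects on $[c,1-c)$. The ratio of acceptance to $\mu$ is largest at $\mu=c$, where it equals $7/8+1/(8c)$. For $\kappa=0$ and $\pi\leq1/5$, lowering $c$ from $1/4$ to $1/5$ thus raises the sender's value from $11\pi/8$ to $3\pi/2$.

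\section{Symmetric unimodal thresholds}\label{sec:unimodal}
Call $F$ \emph{symmetric unimodal} if it is a mixture of uniform distributions on intervals centered at $1/2$, including the degenerate interval. Equivalently, apart from a possible atom at $1/2$, it has a symmetric density that is nondecreasing on $(0,1/2)$. The class contains the common threshold and the family $F_\alpha(t)=(1-\alpha)t+\alpha(3t^2-2t^3)$ of LS. Optimal experiments in this class need not be unique, and they may jump as parameters change.

\begin{proposition}\label{prop:unimodal}
Let $F$ be symmetric unimodal and not uniform on $[0,1]$.
\begin{enumerate}
\item If $\kappa=0$, disclosure expands for all $r_1<r_2$.
\item Let $\kappa>2$ and $r_1<r_2$. If $\Pi_2$ is optimal at $r_2$ and its support meets $[1/2,1]$, then $\Pi_1\succeq\Pi_2$ for every $\Pi_1$ optimal at $r_1$.
\item For each $r\in(0,2)$ there is a cutoff $\kappa^*(r)\in(0,\infty)$ such that both one-sided derivatives of $V$ in $r$ are negative if $\kappa<\kappa^*(r)$ and positive if $\kappa>\kappa^*(r)$. The cutoff is nonincreasing in $r$.
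\end{enumerate}
\end{proposition}

The constant in part (ii) is sharp, because the common threshold gives strict expansion for every $\kappa<2$ and suitable $r_1<r_2$ \citep[Proposition~1(i)]{LS2026}.

The difficulty in part (iii) is that a higher $\kappa$ moves both public posteriors toward the prior. The move in the unfavorable posterior makes verification more valuable to the sender, but the move in the favorable one can have the opposite effect. We show that the unfavorable posterior moves at least as fast. The sender's first-order conditions then imply that its effect prevails.

For smooth densities, the identities
\begin{equation}\label{eq:third}
s_r'''=w_rf''+2w_r'f',\qquad H'''=-\frac2z\,(z^2f')',
\end{equation}
determine the response at every cost.

\begin{proposition}\label{prop:smooth}
Let $F$ have a symmetric, strictly concave density $f\in C^2[0,1]$, and put $T_r(\mu)=(s_r(\mu)/\mu)'$.
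\begin{enumerate}
\item The function $T_r$ is strictly decreasing. The unique optimum is $\Pi[0,y]$ with $T_r(y)=\kappa$ if $\kappa<T_r(\pi)$, and pooling otherwise. Moreover, $\kappa^*(r)=T_r(1/2)$.
\item Suppose also that $z^2f'$ strictly increases and then strictly decreases on $[0,1/2]$. There are $0<\kappa_-<\kappa_+$, independent of $r$ and $\pi$, such that $y$ rises with $r$ if $\kappa<\kappa_-$ or $\kappa>\kappa_+$ and falls with $r$ if $\kappa_-<\kappa<\kappa_+$. The cutoff $\kappa^*(r)$ lies strictly between them.
\end{enumerate}
\end{proposition}

The additional condition holds whenever $f'$ is log-concave on $(0,1/2)$. This covers $F_\alpha$ for $\alpha>0$, where LS compute $\kappa_\pm=\alpha(5\pm\sqrt{17})/4$ and $\kappa^*(r)=\alpha(1-r/4)$.

\section{General costs and shared verification}\label{sec:general}
We now allow any prior in $(0,1)$. The sender pays $\kappa[\E_\Pi\varphi(\mu)-\varphi(\pi)]$, where $\varphi$ is continuous and convex on $[0,1]$ and is $C^2$ near $\pi$ with $\varphi''(\pi)>0$. Entropy costs are an example.

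A \emph{technology} is a triple $(G,\rho,n)$. Inspection costs have a distribution function $G$ that is $C^2$ on $[0,1/2]$ with $G(0)=0$. The $n\geq2$ receivers decide simultaneously whether to inspect. Each finding then reaches the whole audience with probability $\rho\in[0,1]$, independently and before actions are taken. In the symmetric equilibrium, the probability $h(\mu)$ of hearing nothing from the others is the unique solution of
\begin{equation}\label{eq:h}
h=\Bigl(1-\rho\int G\bigl(q(t,\mu)h\bigr)\dd F(t)\Bigr)^{n-1}.
\end{equation}
A receiver who is indifferent at $\mu$ remains uninformed with probability
\[
\omega(\mu)=h(\mu)\bigl[1-G\bigl(2z(\mu)h(\mu)\bigr)\bigr].
\]

\begin{proposition}\label{prop:general}
Fix $\pi$, $\varphi$, two technologies, and $\varepsilon>0$. There is a finite $\kappa_0$ such that, for every $\kappa\geq\kappa_0$ and every $F$ satisfying
\[
\varepsilon\leq\omega_2(\pi)\leq\omega_1(\pi)-\varepsilon,
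\]
all optimal experiments under the two technologies satisfy $\Pi_1\succeq\Pi_2$. If $F$ has a continuous density and $\Pi_2$ is informative, then $\Pi_1\neq\Pi_2$.
\end{proposition}

Without sharing, $\omega(\pi)=1-G(2z(\pi))$ does not depend on $F$. A cost boundary valid for every audience therefore exists whenever $G_1(2z(\pi))<G_2(2z(\pi))<1$. The two cost distributions need only be ranked at this one point.

With sharing and uniform costs, $\omega=h(1-\Lambda)$, where $\Lambda=2rzh$ is the indifferent receiver's inspection probability. By \eqref{eq:h}, a higher $r$ weakly lowers $h$ and raises $rh$, so it lowers $\omega$. A higher $\rho$ lowers $h$, from $h_1$ to $h_2$ say, and
\[
\omega_2-\omega_1=(h_1-h_2)(\Lambda_1+\Lambda_2-1).
\]
At high information costs, wider sharing thus expands disclosure if the indifferent receiver is more likely than not to inspect. In that case free riding leaves this receiver more dependent on the sender. For $n=2$, the condition holds at every $\rho\in[0,1]$ if $r[4z(\pi)-Q(\pi)]>1$. LS obtain opposite responses to $r$ and $\rho$ in a different region, with $F=F_\alpha$ and small $\rho$. The present comparison has neither restriction.

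\section{Discussion}\label{sec:discussion}
When public information is cheap, the response to cheaper verification depends on the audience. When it is expensive, the direction is the same for every audience, and $3/2$ is the least bound on the cost of full disclosure that ensures this in the model of LS.

Three questions remain open. First, Proposition~\ref{prop:boundary} gives the optimal constant across priors and the asymptotics of $\bar\kappa(\pi)$, but only bounds at a fixed prior. Second, Proposition~\ref{prop:general} does not identify the best boundary for general technologies. Third, we have not characterized the inspection cost distributions for which the replication in Proposition~\ref{prop:payoff} is possible.

\appendix
\section{Preliminaries}\label{app:prelim}
We use the following standard consequence of concavification \citep{KG2011}. For a bounded upper semicontinuous payoff $v$ and an interior prior, there is an affine majorant of $v$ such that an experiment is optimal exactly when it is supported on the closed set where the two agree. With quadratic costs, this says that $s_r$ lies below a \emph{supporting parabola} with leading coefficient $\kappa$ and touches it on the support of every optimum. Every optimum is a mixture of optima with at most two support points.

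For $a<x<b$, write
\[
g[a,x,b]=\frac1{b-a}\left(\frac{g(b)-g(x)}{b-x}-\frac{g(x)-g(a)}{x-a}\right).
\]
This is positive exactly when $g(x)$ is below the chord of $g$ on $[a,b]$. For a quadratic it equals the leading coefficient. If $a<\pi<b$ are the extreme support points of an informative optimum, then
\begin{equation}\label{eq:opt}
s_r[a,x,b]\geq\kappa\qquad\text{for all }x\in(a,b).
\end{equation}
For $a<t\leq b$, the divided difference of the step function $\mu\mapsto\ind\{t\leq\mu\}$ at $(a,y,b)$ is
\begin{equation}\label{eq:K}
K_t(y)=\frac1{b-a}\left(\frac{\ind\{y<t\}}{b-y}-\frac{\ind\{y\geq t\}}{y-a}\right).
\end{equation}
For other $t$ it is $K_t(y)=0$.

\begin{lemma}\label{lem:chord}
Let $\Pi'$ have extreme support points $a<\pi<b$. If $v[a,x,b]>0$ for all $x\in(a,b)$, then every $\Pi$ optimal for $v$ has no mass in $(a,b)$, and $\Pi\succeq\Pi'$.
\end{lemma}
\begin{proof}
A point strictly below a chord cannot touch an affine majorant. For the second claim, take a convex function and subtract the line agreeing with it at $a$ and $b$. The result is nonnegative on the support of $\Pi$ and nonpositive on that of $\Pi'$.
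\end{proof}

By \eqref{eq:opt} and the lemma, optima are \emph{nested} in $\kappa$: an optimum at a lower $\kappa$ has no mass strictly between the extreme support points of an optimum at a higher $\kappa$. Similarly, let $\Pi_2$ be optimal at $r_2$, with extreme support points $a<b$. Since $v_{r_1}=v_{r_2}-(r_2-r_1)H$,
\begin{equation}\label{eq:criterion}
H[a,x,b]<0\text{ on }(a,b)\quad\Longrightarrow\quad\Pi_1\succeq\Pi_2\text{ for all $\Pi_1$ optimal at }r_1<r_2.
\end{equation}

\begin{lemma}\label{lem:envelope}
For $r\in(0,2)$, each one-sided derivative of $V$ in $r$ equals $\E_\Pi H$ for some $\Pi$ optimal at $r$.
\end{lemma}
\begin{proof}
Write the objective as $U_r=(1-r/2)U_0+(r/2)U_2$, where $U_0$ and $U_2$ are upper semicontinuous in $\Pi$. Let $r_j\to r$ from one side, with optima $\Pi_j$. The numbers $\E_{\Pi_j}H$ are subgradients at $r_j$, so they converge to the one-sided derivative. Along a subsequence, $\Pi_j\to\Pi$ weakly, $U_0(\Pi_j)\to A\leq U_0(\Pi)$, and $U_2(\Pi_j)\to B\leq U_2(\Pi)$. Since $(1-r/2)A+(r/2)B=V(r,\kappa)$, both inequalities are equalities and $\Pi$ is optimal. Hence $\E_{\Pi_j}H\to(B-A)/2=\E_\Pi H$.
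\end{proof}

\section{Proof of Proposition~\ref{prop:boundary}}\label{app:boundary}
\subsection{An inequality for each threshold}
\begin{lemma}\label{lem:certificate}
Let $0\leq a<1/2$ and $b=a+\Delta$, where $\Delta>0$ and $6\Delta^2\leq1$. Let $\kappa\geq6$ and $\kappa b>3/2$. There is $\eta>0$ such that, for each $x\in(a,b)$, some nonnegative measure $\Omega_x$ on $(a,b)$ of mass $\gamma_x\leq1/4$ satisfies
\[
\Phi(t):=\tfrac12H_t[a,x,b]+\int K_t(y)\dd\Omega_x(y)\leq\kappa\gamma_x-\eta\qquad\text{for all }t\in(0,1).
\]
The measure is an atom at $x$ plus a density bounded by a multiple of $(y-a)(b-y)$.
\end{lemma}

\begin{proof}
Put $\lambda=(x-a)/\Delta$, $\bl=1-\lambda$, and $p=(1-2a)/\Delta>0$. Note that $b<1$, $\Delta<1/2$, and
\begin{equation}\label{eq:slack}
(1-b)-(\lambda-x)=\bl(1-\Delta)>0.
\end{equation}
For any measure, $\Phi(t)=-t$ if $t\leq a$ and $\Phi(t)=1-t$ if $t>b$. Both values are at most $1-b$.

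Let $\Phi_0$ denote $\Phi$ when the measure is just an atom of mass $\zeta$ at $x$. By \eqref{eq:s} and \eqref{eq:K},
\[
\Phi_0(t)=\begin{dcases}
-t+\frac{z(t)+(t-a)^2-\zeta}{\lambda\Delta^2},&a<t\leq x,\\
1-t-\frac{z(t)+(b-t)^2-\zeta}{\bl\Delta^2},&x<t\leq b.
\end{dcases}
\]
Both pieces are affine in $t$, and the first has slope $p/(\lambda\Delta)-1$. With $e=z(x)-\zeta$, their endpoint values are
\begin{equation}\label{eq:ends}
\begin{aligned}
\Phi_0(a+)&=\lambda-p-a+\frac e{\lambda\Delta^2},&\qquad\Phi_0(x)&=\lambda-x+\frac e{\lambda\Delta^2},\\
\Phi_0(x+)&=\lambda-x-\frac e{\bl\Delta^2},&\Phi_0(b)&=1-b+\frac{\zeta-z(b)}{\bl\Delta^2}.
\end{aligned}
\end{equation}
Adding the density $c(y-a)(b-y)$ on an interval $I$ adds
\[
\frac c\Delta\int_I\bigl[(y-a)\ind\{y<t\}-(b-y)\ind\{y\geq t\}\bigr]\dd y
\]
to $\Phi(t)$ on $(a,b]$. This term is continuous in $t$, with slope $c$ on $I$ and slope zero elsewhere. We take $I=(x,b)$ or $I=(a,x)$, so both pieces remain affine.

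\medskip\noindent\emph{Case 1: $\sigma:=1-b-x\geq0$.}
Here $z(b)-z(x)=\sigma\bl\Delta$. Choose
\[
\zeta=z(x)+\sigma\bl^2\Delta/2,\qquad I=(x,b),\qquad c=\sigma/(\bl\Delta^2).
\]
The density adds $-\sigma\bl/(2\Delta)$ on $(a,x]$ and $\sigma/\Delta-\sigma\bl/(2\Delta)$ at $b$. Since $e\leq0$ and $\lambda-p=(a+x-1)/\Delta<0$, \eqref{eq:ends} gives
\[
\Phi(a+)\leq0,\qquad\Phi(x)\leq\Phi(x+)=\lambda-x,\qquad\Phi(b)=1-b.
\]
By \eqref{eq:slack}, $\Phi\leq1-b$ everywhere. The density has mass $\sigma\bl\Delta(1/2-\bl/3)$, so
\[
\gamma_x=\frac{2+\lambda}6z(x)+\frac{4-\lambda}6z(b)\leq\frac14.
\]
Concavity of $z$ gives $z(x)\geq\lambda z(b)$, and hence $\gamma_x\geq2z(b)/3$. Therefore
\[
\kappa\gamma_x-\Phi\geq(1-b)(2\kappa b/3-1)>0.
\]

\medskip\noindent\emph{Case 2: $b+x>1$.}
Put $g=(b+x-1)/\Delta=1+\lambda-p\in(0,1+\lambda)$, so that $z(x)-z(b)=g\bl\Delta^2$. Choose
\[
\xi=\bl\max\{0,\,g-\lambda(1-\Delta)\},\qquad\zeta=z(b)+\xi\bl\Delta^2.
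\]
Then $e=(g-\xi)\bl\Delta^2\geq0$. By \eqref{eq:slack} and \eqref{eq:ends}, $\Phi_0(b)=1-b+\xi$ and $\Phi_0(x+)\leq1-b$. Also $\Phi_0(x)\leq1-b+\xi$, because this inequality rearranges to $\xi\geq\bl[g-\lambda(1-\Delta)]$.

If $p\geq\lambda\Delta$, add no density, so that $\gamma_x=\zeta\leq z(x)\leq1/4$. If $p<\lambda\Delta$, add the density with $c=1$ on $I=(a,x)$. It adds $\lambda^2\Delta/2$ to $\Phi$ on $[x,b]$, and its mass is at most $\lambda^2\Delta^3/2\leq\lambda^2\Delta^2/4$. In this subcase $x-1/2=(\lambda-p/2)\Delta\geq3\lambda\Delta/4$, so $z(x)\leq1/4-9\lambda^2\Delta^2/16$ and again $\gamma_x\leq1/4$. In both subcases $\Phi$ is nondecreasing on $(a,x]$. Hence
\[
\Phi\leq1-b+\xi+\lambda^2\Delta/2\quad\text{everywhere}.
\]

Put $\delta=6\Delta^2\leq1$. Since $\kappa\gamma_x\geq6\zeta$ and $\xi\leq\bl(1+\lambda\Delta)$,
\[
\kappa\gamma_x-\Phi\geq(6b-1)(1-b)-Z,\qquad Z=\bl(1+\lambda\Delta)(1-\delta\bl)+\lambda^2\Delta/2.
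\]
The concave function $(6b-1)(1-b)$ is at least $\min\{1,\,1+\Delta-\delta\}$, because $1/2<b<1/2+\Delta$. Expanding $Z$ gives
\begin{align*}
1-Z&\geq\lambda(1-\Delta)+\delta\bl^2,\\
1+\Delta-\delta-Z&=(1-\delta)\lambda(1-\Delta\bl^2)+\Delta\bigl(1-\tfrac32\lambda^2+\lambda^3-6\Delta\lambda\bl\bigr)\\
&\geq\Delta\bigl(1-\tfrac52\lambda+\lambda^2+\lambda^3\bigr),
\end{align*}
where the last step uses $6\Delta\leq\sqrt6<5/2$. As $\lambda^3\geq4\lambda/3-16/27$, the final cubic is at least $\lambda^2-7\lambda/6+11/27\geq11/27-49/144>0$. Both bounds are thus positive uniformly in $\lambda\in[0,1]$. Together with Case~1, this gives a common $\eta>0$.
\end{proof}

\subsection{Contraction}
Write $r=r_2$ and let $\Pi_2$ be optimal at $r$. If it is pooling, there is nothing to prove. Otherwise let $a<\pi<b$ be its extreme support points, $\Delta=b-a$, and $P$ the supporting parabola. Since $s_r$ is nondecreasing, $P'(a)\geq0$. Hence $\kappa\Delta^2\leq P(b)-P(a)\leq1$. Also $\kappa b>\kappa\pi\geq3/2$, so Lemma~\ref{lem:certificate} applies.

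Let $M=\sup_{y\in(a,b)}H[a,y,b]$. We first check that $M$ is finite. By \eqref{eq:ds},
\[
\Delta\,H[a,y,b]\leq1+\frac{F(y)-F(a)}{2(y-a)},\qquad\int_{(a,y]}w_r\dd F\leq P(y)-P(a).
\]
Since $a<1/2$, the weight $w_r$ is bounded away from zero near $a$. The second inequality therefore bounds the quotient in the first.

Suppose that $M\geq0$. By \eqref{eq:opt} and $r\leq2$,
\[
F[a,y,b]=s_r[a,y,b]-rH[a,y,b]\geq\kappa-2M\qquad\text{for all }y\in(a,b).
\]
Integrate the inequality of Lemma~\ref{lem:certificate} against $F$. Fubini's theorem applies because $K_t(y)(y-a)(b-y)$ is bounded. Since $\int K_t(y)\dd F(t)=F[a,y,b]$, we obtain
\[
\tfrac12H[a,x,b]+\gamma_x(\kappa-2M)\leq\kappa\gamma_x-\eta.
\]
Thus $H[a,x,b]\leq4\gamma_xM-2\eta\leq M-2\eta$ for every $x$, which contradicts the definition of $M$. Hence $M<0$, and \eqref{eq:criterion} proves part (i).

\subsection{Sharpness}
Condition \eqref{eq:lower} implies $\kappa_0\pi<2$, and so $\pi<\bar t:=\kappa_0^{-1/2}<1$. For $F_*(\mu)=\min\{\kappa_0\mu^2,1\}$, integration in \eqref{eq:s} gives
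\[
H_*(\mu)=\tfrac23\mu^2\bigl[3-2/\sqrt{\kappa_0}-\kappa_0\mu(2-\mu)\bigr],\qquad\mu\leq\bar t.
\]
By \eqref{eq:lower}, we can choose $b\in(\pi,\bar t)$ with $H_*(b)>0$, and then $x\in(0,\pi)$ with $H_*(x)/x<H_*(b)/b$.

Take a grid $0=t_0<t_1<\dots<t_m<1$ containing $x$ and $b$, with $t_{m-1}<\bar t<t_m$. Let $F$ be supported on its positive points, with $F(t_m)=1$, $F(t_j)=\kappa_0t_j^2$ if $t_j\in\{x,b\}$, and $F(t_j)=\kappa_0t_{j-1}^2$ otherwise. Then $F(\mu)\leq\kappa_0\mu^2$, with equality only at $0$, $x$, and $b$. As the grid is refined, $F$ converges to the continuous law $F_*$, and $H\to H_*$ pointwise. Fix a grid for which $H(b)>0$ and $H(x)/x<H(b)/b$.

First let $\kappa=\kappa_0$ and fix a small $r_2>0$. The line through the origin and $(b,v_{r_2}(b))$ has positive slope. It lies strictly above $v_{r_2}$ at $x$, and, since $r_2$ is small, at every other positive grid point except $b$. Away from the grid, $v_{r_2}'=2r_2Q-2\kappa\mu<0$, because $Q\leq2\mu$. The line is therefore a majorant with contacts $0$ and $b$ only. The same inequalities hold at $\kappa=\kappa_0+\epsilon$ for small $\epsilon>0$. There, $\Pi[0,b]$ is the unique optimum at $r_2$.

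Now take $r=0$ and $\kappa=\kappa_0+\epsilon$. The line through the graph of $v_0$ at $x$ and $b$ exceeds $v_0$ by
\[
\kappa_0\mu^2-F(\mu)+\epsilon(\mu-x)(\mu-b).
\]
For small $\epsilon$, this gap is at least a positive multiple of $1$ on $[0,x)$, of $\mu-x$ on $[x,b)$, and of $\mu-b$ on $[b,1]$. The distance between $H$ and the line agreeing with it at $x$ and $b$ is at most a multiple of the same three quantities. Hence $\Pi[x,b]$ is the unique optimum for all sufficiently small $r_1\geq0$. It is strictly less informative than $\Pi[0,b]$, which proves part (ii).

For any $C\in(0,3/2)$, the cost $\kappa_0=C/[\pi(1-\pi)]$ satisfies \eqref{eq:lower} once $\pi$ is small. Together with part (i), this proves the last assertion.\qed

\section{Proof of Proposition~\ref{prop:payoff}}\label{app:payoff}
\subsection{The kernel}
Let $c_F=1-\int t\dd F(t)$. The function $Q$ is Lipschitz, vanishes at $0$ and $1$, and has right derivative $Q'=2(c_F-F)$. The identity $H=zQ'-z'Q$ of LS holds for each threshold separately, and hence for every $F$. It follows that
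\begin{equation}\label{eq:ode}
2(c_F-s_r)=w_rQ'-w_r'Q.
\end{equation}
Write $w=w_{r_1}$, which is positive because $r_1<2$. Put $\delta=r_2-r_1$, $R=w_{r_2}/w=1-2\delta z/w\in[0,1]$, and $W(\mu)=\int_0^\mu w(x)^{-2}\dd x$. Integrating \eqref{eq:ode} at $r_1$ gives
\[
\frac{Q(\mu)}{w(\mu)}=2\int_0^\mu(c_F-s_{r_1})\dd W,\qquad c_F=\frac1{W(1)}\int_0^1s_{r_1}\dd W.
\]
Eliminating $Q'$ between the two instances of \eqref{eq:ode} then yields
\begin{align*}
s_{r_2}&=Rs_{r_1}+(1-R)c_F-\delta z'Q/w\\
&=Rs_{r_1}+2\delta\Bigl[\Bigl(\frac zw-z'W\Bigr)c_F+z'\int_0^\mu s_{r_1}\dd W\Bigr].
\end{align*}
Define $I_-(\mu)=\int_0^\mu(\mu-x)\dd W(x)$ and $I_+(\mu)=\int_\mu^1(x-\mu)\dd W(x)$. Since $(z/w)'=z'/w^2$,
\[
z/w-z'W=2I_-,\qquad z/w+z'[W(1)-W]=2I_+.
\]
Substitution gives $s_{r_2}(\mu)=\int s_{r_1}(x)N(\mu,\mathrm dx)$, where $N(\mu,\cdot)$ consists of an atom of mass $R(\mu)$ at $\mu$ and the nonnegative measure
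\[
\frac{4\delta}{W(1)}\bigl[I_+(\mu)\ind\{x<\mu\}+I_-(\mu)\ind\{x>\mu\}\bigr]\dd W(x).
\]
By the two identities for $I_\pm$, this measure has mass $2\delta z/w=1-R$. Its first moment about $\mu$ is proportional to $-I_+I_-+I_-I_+=0$. Thus $N$ is a mean-preserving kernel. Following any experiment by $N$ gives a feasible experiment that produces, at $r_1$, the acceptance that the original produces at $r_2$. This proves part (i).

\subsection{A gain with less disclosure}
An optimal experiment has variance at most $1/\kappa$. By upper semicontinuity, $V(r,\kappa)\to s_r(\pi)$ as $\kappa\to\infty$. The Lipschitz function $\Gamma(\kappa)=V(r_2,\kappa)-V(r_1,\kappa)$ therefore satisfies $\Gamma(0)\leq0$ and tends to $\delta H(\pi)>0$. Hence $\Gamma>0$ and $\Gamma'>0$ hold together on a set of positive measure.

Choose a point of this set at which both value functions are differentiable in $\kappa$. Minus the variance of any optimum is a subgradient of $V(r,\cdot)$, and subgradients of a convex function converge to the derivative as a point of differentiability is approached. Both strict inequalities in part (ii) thus hold in a neighborhood of that point.\qed

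\section{Proof of Proposition~\ref{prop:unimodal}}\label{app:unimodal}
Use the coordinate $u=2\mu-1$, and put $\tau=r/2$, $k=\kappa/2$, $S=2s_r-1$, and $J=-4H$. The prior becomes $-D$, where $D=1-2\pi>0$, and the sender maximizes the expectation of $S(u)-ku^2$.

Write $F$ as a mixture, with weights $\nu$, of the uniform laws on $\{|2t-1|\leq d\}$ for $d\in[0,1]$. By assumption $\nu[0,1)>0$. For $u\geq0$, \eqref{eq:s} gives $J=\int J_d\dd\nu$ and $S=\int S_d\dd\nu$, where
\begin{equation}\label{eq:bands}
J_d(u)=\begin{cases}u(1-d)^2/d,&u<d,\\(1-u)^2,&u\geq d,\end{cases}\qquad
S_d(u)=\begin{cases}u/d-\tau J_d(u),&u<d,\\1-\tau J_d(u),&u\geq d.\end{cases}
\end{equation}
Both $S$ and $J$ are odd away from zero. We use three consequences of these formulas.
\begin{enumerate}[label=(\alph*)]
\item $S$ is concave on $[0,1]$. In $(0,1)$ it has kinks exactly at the atoms of $\nu$, and $J$ is differentiable away from those atoms.
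\item $J>0$ on $(0,1)$ and $J(0)=\nu\{0\}$. The ratio $J(u)/u$ is nonincreasing. At a point $u\in(0,1)$ of differentiability, its derivative is negative if $\nu[0,u)>0$.
\item $S(u)\geq u$ on $[0,1]$, with strict inequality somewhere. In particular, full disclosure is never optimal.
\end{enumerate}

\subsection{Free public information}
By (c), the ratio $s_r/\mu=(1+S)/(1+u)$ has a maximum greater than one, attained only at points $u\in[0,1)$. At $\kappa=0$, the optima are therefore the experiments supported on the posterior zero and these maximizers.

For almost every $u\in(0,1)$, the derivative of the ratio has the sign of $\Psi_\tau=(1+u)S'-1-S$. This expression is affine in $\tau$ and, by (a), nonincreasing in $u$. Evaluate it at the auxiliary value $\bar\tau=1/(1-u)>1$. A component with $d<u$ contributes $1+u$, and one with $d>u$ contributes $(1-d)(d-u)/[d(1-u)]$. Hence
\begin{equation}\label{eq:Psi}
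\Psi_{\bar\tau}(u)>0.
\end{equation}
Consequently $\Psi_{\tau_1}(u)\geq0$ implies $\Psi_{\tau_2}(u)>0$ whenever $\tau_1<\tau_2\leq1$. If $u_1$ maximizes the ratio at $r_1$, the ratio at $r_2$ is thus strictly increasing on $[0,u_1]$, and all its maximizers are at least $u_1$. So $\Pi_2$ has no mass strictly between the extreme support points of $\Pi_1$, and part (i) follows as in Lemma~\ref{lem:chord}.

\subsection{Costs above two}
At $r=2$, \eqref{eq:bands} gives $2(s_2-2\mu^2)=\int g_d\dd\nu$, where $g_d(u)=-u\max\{|u|,d\}-u^2$. The function $g_d$ is zero on $[-1,-d]$, nonnegative on $[-d,0]$, nonpositive on $[0,1]$, and concave on $[-d,1]$.

We claim that $g_d$ lies weakly above its chord on any interval $[-\alpha,\beta]$ with $\alpha>0$ and $\beta\geq0$. If $\alpha\leq d$, this is concavity. Otherwise the chord is nonpositive, so the claim holds on $[-\alpha,0]$, and concavity extends it to $[0,\beta]$.

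Thus $s_2[a,x,b]\leq2$ when $a<1/2\leq b$. Taking $a,b$ to be the extreme support points of $\Pi_2$ and using \eqref{eq:opt},
\[
(2-r_2)H[a,x,b]=s_2[a,x,b]-s_{r_2}[a,x,b]\leq2-\kappa<0.
\]
Part (ii) follows from \eqref{eq:criterion}.

\subsection{An implication of the first-order conditions}
From now on $0<\tau<1$. For $0\leq\beta<\alpha<1$, put $m=[J(\alpha)+J(\beta)]/(\alpha+\beta)$.

\begin{lemma}\label{lem:foc}
Let $0<\beta<\alpha<1$, neither being an atom of $\nu$. Define
\[
A=S'(\alpha)+S'(\beta)-2\frac{S(\alpha)+S(\beta)}{\alpha+\beta},\qquad X=\beta[m-J'(\alpha)]+\alpha[J'(\beta)-m].
\]
If $A=0$, then $X\geq0$.
\end{lemma}
\begin{proof}
Put $\sigma=\alpha+\beta$, $e=\alpha-\beta$, $B=\alpha^2+\beta^2$, and $C=1-\tau+\tau\alpha\beta$. Both $A$ and $X$ are linear in $\nu$. It suffices to show that $X-\ell A\geq0$ for each component $d$, where $\ell=e(2+B)/(4C)$.

If $d>\alpha$, then $A=X=0$. If $d<\beta$, \eqref{eq:bands} gives $\sigma A=-4C$ and $\sigma X=-e(2+B)$, so $X-\ell A=0$. If $\beta<d<\alpha$, it gives
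\begin{align*}
\sigma A&=e\bigl[(1-\tau)/d-\tau d\bigr]-2C\leq C(e/d-2),\\
\sigma X&=B(d+1/d)-e(1+\alpha^2)-2\alpha\beta\sigma.
\end{align*}
Collecting terms,
\[
\sigma(X-\ell A)\geq Bd+\frac Ld-\frac{\sigma^3}2,\qquad L=\frac{\sigma^2}2-\frac{e^2B}4.
\]
Since $2B=\sigma^2+e^2$ and $B\leq\sigma$, we have $4BL=\sigma^4+e^2(\sigma^2-B^2)\geq\sigma^4$. Therefore $Bd+L/d\geq2\sqrt{BL}\geq\sigma^2\geq\sigma^3/2$.
\end{proof}

\subsection{Single crossing}
\begin{lemma}\label{lem:crossing}
Let $\Pi_0$ and $\Pi_1$ be optimal at $k_0$ and $k_1$, where $0<k_0<k_1$. If $\E_{\Pi_0}H\geq0$, then $\E_{\Pi_1}H>0$.
\end{lemma}
\begin{proof}
We may assume that each experiment has at most two support points. If $\Pi_1$ is supported on $u<0$, the conclusion follows from (b). Otherwise choose, for each $k\in[k_0,k_1]$, an optimum with at most two support points, agreeing with the given ones at the ends. By nestedness its support is $\{-\alpha(k),\beta(k)\}$, where $\alpha>D$ and $\beta\geq0$ are nonincreasing in $k$. Let $P_k$ be the supporting parabola of $S$, with leading coefficient $k$.

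Suppose first that $\alpha(k_0)=1$. Then $\E_{\Pi_0}H\geq0$, (b), and (c) force $\beta(k_0)=\beta(k_1)=0$ and $\nu\{0\}=0$. So $S$ is odd and has equal one-sided derivatives at zero. Both parabolas are then tangent to $S$ there, and $P_{k_1}-P_{k_0}=(k_1-k_0)u^2$. This leaves $P_{k_1}$ without a second contact, a contradiction. Hence $\alpha<1$ throughout.

\emph{Position of the contacts.} Since $S$ is convex on $(-1,0)$ and is touched from above at $-\alpha$, it is differentiable there, with $S'(\alpha)=P_k'(-\alpha)$. If $\beta\geq\alpha$, then $S'(\beta-)\geq P_k'(\beta)>S'(\alpha)$, contrary to (a). So $\beta<\alpha$. Also $\nu[0,\alpha)>0$, since otherwise $S$ would be linear on $[-\alpha,\alpha]$ and could not touch $P_k$ again at $\beta$. By (b),
\begin{equation}\label{eq:m}
m\geq J(\alpha)/\alpha>J'(\alpha).
\end{equation}

\emph{Speed of the contacts.} Take $k<\hat k$ and mark values at $\hat k$ with hats. The difference $P_{\hat k}-P_k$ is nonnegative at $-\alpha$ and $\beta$, and nonpositive at $-\hat\alpha$ and $\hat\beta$. It thus equals $(\hat k-k)(u-x_1)(u-x_2)$ for some $x_1\in[-\alpha,-\hat\alpha]$ and $x_2\in[\hat\beta,\beta]$. Convexity on the left gives $P_{\hat k}'(-\hat\alpha)\geq P_k'(-\alpha)$. If $\hat\beta<\beta$, concavity on the right gives $P_{\hat k}'(\hat\beta)\geq P_k'(\beta)$. These inequalities read
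\[
2k(\alpha-\hat\alpha)\geq(\hat k-k)(2\hat\alpha+x_1+x_2),\qquad
2k(\beta-\hat\beta)\leq(\hat k-k)(2\hat\beta-x_1-x_2).
\]
Hence $\beta$ is Lipschitz and, with dots denoting derivatives in $k$,
\begin{equation}\label{eq:speeds}
0\leq-\dot\beta\leq\frac{\alpha+\beta}{2k}\leq-\dot\alpha\qquad\text{almost everywhere}.
\end{equation}

\emph{The value of verification.} Along the path, $4\E H$ equals
\[
Y=\frac{(\beta+D)J(\alpha)-(\alpha-D)J(\beta)}{\alpha+\beta}.
\]
By (b), this expression is nonincreasing in $\alpha$ for $\alpha>\beta$. It is Lipschitz in $\beta$ on the relevant range. Indeed, $|J'|\leq2+S'/(1-\tau)$ by \eqref{eq:bands}, and $S'\leq P_{k_1}'(\beta(k_1))$ to the right of $\beta(k_1)$. Thus $Y$ plus a large multiple of $k$ is nondecreasing in $k$, so $Y(k_1)-Y(k_0)\geq\int_{k_0}^{k_1}\dot Y\dd k$.

For almost every $k$, either $\dot\beta=0$, or $\beta$ is positive and is not an atom of $\nu$. At such points,
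\[
(\alpha+\beta)\dot Y=(\beta+D)[m-J'(\alpha)](-\dot\alpha)+(\alpha-D)[J'(\beta)-m](-\dot\beta),
\]
where the second term is read as zero if $\dot\beta=0$. The first term is positive by \eqref{eq:m} and \eqref{eq:speeds}. If the second is negative, \eqref{eq:speeds} shows that the sum exceeds $(-\dot\beta)X$. In that case $P_k$ is tangent to $S$ at both contacts. The slope of a chord of a parabola is the average of its endpoint slopes, so $A=0$, and Lemma~\ref{lem:foc} gives $X\geq0$. Hence $\dot Y>0$ almost everywhere, and $Y(k_1)>Y(k_0)\geq0$.
\end{proof}

To finish part (iii), fix $r\in(0,2)$ and take $r'\in(r,2)$. Every optimum at $(r',0)$ has $\E H<0$. This follows from (b) and the description of the optima in the proof of part (i), since $u=0$ can maximize the ratio only if $\nu\{0\}>0$. Hence $V(r',0)<V(r,0)$. For small $\kappa$, every optimum $\Pi$ at $(r,\kappa)$ therefore satisfies
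\[
(r'-r)\E_\Pi H\leq V(r',\kappa)-V(r,\kappa)<0.
\]
For large $\kappa$, every optimum satisfies $r\E_\Pi H\geq V(r,\kappa)-V(0,\kappa)>0$, because the difference tends to $rH(\pi)>0$.

Let $\kappa^*(r)$ be the infimum of the costs at which some optimum has $\E H\geq0$. It is positive and finite, and Lemmas~\ref{lem:crossing} and~\ref{lem:envelope} give the stated signs. Since $V$ is convex in $r$, a positive derivative stays positive at larger $r$. So $\kappa^*$ is nonincreasing.\qed

\section{Proof of Proposition~\ref{prop:smooth}}\label{app:smooth}
Differentiating \eqref{eq:ds} twice and using $Q''=-2f$ gives \eqref{eq:third}. By symmetry and concavity, $f'$ has the sign of $1-2\mu$, while $w_r'=-2r(1-2\mu)$. Both terms of $s_r'''$ are therefore nonpositive, and strict concavity of $f$ makes $s_r''$ strictly decreasing. So is $T_r(\mu)=\int_0^1xs_r''(\mu x)\dd x$. Also $T_r(1)=f(1)-1<0$.

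We now follow the ratio argument of LS. The ratio $v_r(\mu)/\mu$ has derivative $T_r-\kappa$ and hence a unique maximizer $y\in[0,1)$. To the right of $y$, $v_r''=2(T_r-\kappa)+\mu T_r'<0$. The concave envelope is thus linear on $[0,y]$, with no interior contact, and equals the strictly concave function $v_r$ on $[y,1]$. This gives the optimum. Since $H$ is positive on $(0,1/2)$ and negative on $(1/2,1)$, the cutoff is the cost at which $y=1/2$. This proves part (i).

For part (ii), put $E=\mu H'-H$, so that $T_r=T_0+rE/\mu^2$ and $E'=\mu H''$. We have $H''=2(Q'-z'f-zf')$. It is antisymmetric about $1/2$, and $H''(0)=2[1-f(0)]>0$. By \eqref{eq:third}, it strictly decreases and then strictly increases on $[0,1/2]$, ending at zero. Its successive signs on $(0,1)$ are therefore $+,-,+,-$.

Next, $E(0)=E(1)=0$. Moreover, $E(1/2)=Q(1/2)-f(1/2)/4<0$, because $f$ peaks at $1/2$ and $\int_0^1q(t,1/2)\dd t=1/4$. So $E$ has exactly two interior zeros $y_1<1/2<y_2$, with signs $+,-,+$. Set $\kappa_+=T_0(y_1)$ and $\kappa_-=T_0(y_2)$. These equal $T_r(y_1)$ and $T_r(y_2)$ for every $r$. Monotonicity of $T_r$ gives the three responses and $\kappa_-<T_r(1/2)<\kappa_+$. Finally, $\Psi_\tau$ does not depend on $\tau$ at the posterior $y_2$, so \eqref{eq:Psi} gives $\kappa_->0$.\qed

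\section{Proof of Proposition~\ref{prop:general}}\label{app:general}
All constants in this proof are independent of $F$ and $\kappa$.

\subsection{The acceptance measure}
Call a function $g$ \emph{regular} if, for some constant $C$, we have $|g|\leq C$ and
\[
|g(\mu')-g(\mu)|\leq C\bigl[\mu'-\mu+F(\mu')-F(\mu)\bigr]\qquad\text{for all }\mu<\mu'.
\]
Regularity is preserved by sums, products, and division by a regular function that is at least one. If $A_t$ and $B_t$ are uniformly bounded and uniformly Lipschitz, then $\int[A_t(\mu)+B_t(\mu)\ind\{t\leq\mu\}]\dd F(t)$ is regular. The right derivative $q_\mu=2(1-t)-2\ind\{t\leq\mu\}$ has the form of this integrand.

Let $I(\mu,h)$ be the integral in \eqref{eq:h}. The left side of \eqref{eq:h} minus its right side has derivative at least one in $h$ and is Lipschitz in $\mu$. Hence $h$ is Lipschitz, and almost everywhere
\[
h'=-\frac{(n-1)\rho(1-\rho I)^{n-2}\int G'(qh)\,hq_\mu\dd F}{1+(n-1)\rho(1-\rho I)^{n-2}\int G'(qh)\,q\dd F}.
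\]
The right side is regular. Type $t$ stays uninformed with probability $U_t=h[1-G(qh)]$ and accepts with probability $\mu+(\ind\{t\leq\mu\}-\mu)U_t$. This function jumps by $\omega(t)$ at $\mu=t$ and is Lipschitz on either side, with derivative
\[
1-U_t+(\ind\{t\leq\mu\}-\mu)\bigl\{h'[1-G(qh)]-hG'(qh)(q_\mu h+qh')\bigr\}.
\]
Integrating over $t$, acceptance under technology $j$ satisfies
\begin{equation}\label{eq:generalds}
\mathrm ds_j=\omega_j\dd F+g_j\dd\mu,
\end{equation}
where $\omega_j\geq0$ is Lipschitz and $g_j$ is regular. In particular, $s_j$ is upper semicontinuous.

\subsection{Comparison of the technologies}
We may suppose that $\Pi_2$ is informative, with extreme support points $a<\pi<b$ and $\Delta=b-a$. There is a function $P$, equal to $\kappa\varphi$ plus an affine function, that majorizes $s_2$ and touches it at $a$ and $b$. Thus $P\geq0$ on $[0,1]$ and $P\leq1$ on $[a,b]$.

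Fix an interval around $\pi$ on which $\varphi''$ is bounded and at least $m_0>0$. Its intersection with $[a,b]$ contains $\pi$ and, by the bounds on $P$, has length at most $\sqrt{8/(m_0\kappa)}$. For large $\kappa$, therefore, $[a,b]$ lies well inside that interval and $\Delta=O(\kappa^{-1/2})$. Taylor's formula and $P(a-\kappa^{-1/2})\geq0$ give $P'(a)\leq O(\sqrt\kappa)$, and so $P(b)-P(a)\leq O(\sqrt\kappa)\Delta$. For large $\kappa$ we also have $\omega_2\geq\varepsilon/2$ and $\omega_1-\omega_2\geq\varepsilon/2$ on $[a,b]$. By \eqref{eq:generalds},
\begin{equation}\label{eq:mass}
F(b)-F(a)=O(\sqrt\kappa)\,\Delta.
\end{equation}

Fix $x\in(a,b)$ and put $R=\omega_1(x)/\omega_2(x)\in[1+\varepsilon/2,\,2/\varepsilon]$. By \eqref{eq:generalds}, $(s_1-Rs_2)[a,x,b]$ is the sum of two terms. The first is
\[
\int_{(a,b]}[\omega_1(t)-R\omega_2(t)]K_t(x)\dd F(t).
\]
The bracket is $O(|t-x|)$, and $|t-x|\,|K_t(x)|\leq1/\Delta$. The second is $1/\Delta$ times the difference between the averages of $g_1-Rg_2$ on $[x,b]$ and on $[a,x]$. By \eqref{eq:mass} and regularity, both terms are $O(\sqrt\kappa)$.

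Optimality of $\Pi_2$ gives $s_2[a,x,b]\geq\kappa\varphi[a,x,b]$, and $\varphi[a,x,b]\geq m_0/2$. With $v_1=s_1-\kappa\varphi$, it follows that
\[
v_1[a,x,b]\geq(R-1)\kappa\varphi[a,x,b]-O(\sqrt\kappa)\geq\varepsilon m_0\kappa/4-O(\sqrt\kappa).
\]
For large $\kappa$ this is positive uniformly in $x$, and Lemma~\ref{lem:chord} gives $\Pi_1\succeq\Pi_2$.

Finally, suppose that $F$ has a continuous density and $\Pi_1=\Pi_2$. Then $v_1$ is differentiable at the interior contact $a$, and its derivative equals the slope of its chord on $[a,b]$. Hence $v_1[a,x,b]\to0$ as $x\downarrow a$, contradicting the uniform bound.\qed

\end{document}
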